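# Short proofs of two theorems of Guo and Warnke

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Warnke determined, up to constants, the minimum degree one can guarantee in an induced bipartite subgraph of a dense triangle-free graph. They also proved a lower bound for off-diagonal van der Waerden numbers. Their constructions rely on earlier analyses of a triangle-free nibble and of the random greedy independent set algorithm. We replace both constructions with ones analysed from first principles, using no tail bounds beyond those of Markov and Chebyshev. The second also gives a Fourier-free proof of Cao's bound $W(3,k)\ge k^{c\log k}$, and extends it from progressions to arbitrary set families of polynomial size.

## 1. Introduction

For a graph $H$, let $b(H)$ be the largest minimum degree of an induced bipartite subgraph of $H$. Let $g(n,d)$ be the minimum of $b(H)$ over triangle-free $n$-vertex graphs $H$ with minimum degree at least $d$. Let $W(r,k)$ be the least $N$ such that every red–blue colouring of $[N]$ has a red $r$-term or a blue $k$-term arithmetic progression. Logarithms are natural.

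Guo and Warnke [GW] have two main theorems. We prove both.

**Theorem 1** ([GW, Theorems 1.1 and 1.4]). *Fix $\gamma\in(0,1)$. For integers $n^\gamma\le d\le n/2$,*
$$g(n,d)=\Theta\big(\max\{\log d,\ d^2/n\}\big).$$
*In particular, $f_\eta(n):=g(n,\lceil n^\eta\rceil)=\Theta(\max\{\log n,n^{2\eta-1}\})$ for every fixed $\eta\in(0,1)$.*

**Theorem 2** ([GW, Theorem 1.2]). *For fixed $r\ge3$, $W(r,k)=\Omega\big(k^{r-1}/(\log k)^{r-2}\big)$.*

We deduce Theorem 2 from a much stronger statement. Call $I\subseteq\mathbb Z_N$ *progression-free* if $x+z=2y$ with $x,y,z\in I$ forces $x=y=z$.

**Theorem 3.** *For every $A>0$ there is $C$ such that the following holds for all large primes $N$. Let $\mathcal K$ be a family of at most $N^A$ subsets of $\mathbb Z_N$, each of size at least $e^{C\sqrt{\log N}}$. Then some progression-free set meets every member of $\mathcal K$.*

This contains [GW, Theorems 1.5 and 3.3], which require sets of size $N^{1/(r-1)+o(1)}$ in order to avoid $r$-term progressions.

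### Previous results and proofs

Theorem 1 solves a problem of Esperet, Kang and Thomassé [EKT]. Its lower bound was already known from Kwan, Letzter, Sudakov and Tran [KLST], as was the upper bound outside $\sqrt n\le d\le n^{2/3}$; see also [CJKP]. The contribution of [GW] is the remaining upper bound. Its proof imports the main technical theorem of the nibble analysis in [GW2] and adapts several proofs from that paper. I know of no other proof.

The shortest proof I know of Kim's related bound $R(3,k)=\Omega(k^2/\log k)$ [K] is by Harris, Hefty, Horn, King and Pfender [HHHKP], following [HHKP]. It uses blow-ups with parts of size about $\log^2 n$. It bounds the independence number, but does not provide the sparsity of small sets that Theorem 1 needs.

The proof of Theorem 2 in [GW] uses the differential equation method on top of the results of Bennett and Bohman [BB]. Theorem 2 also follows from the superpolynomial bounds of Green [G] and Hunter [H1], and from the current record $W(3,k)\ge k^{c\log k}$ of Cao [C]. These proofs use Fourier analysis on high-dimensional tori. Hunter [H2] has a short proof that $W(3,k)\ge(1-o(1))k^2$, which gives Theorem 2 only for $r=3$.

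### What is new, and what is borrowed

For Theorem 1 we build a triangle-free graph one star at a time, reweighting pairs so that their expected weights stay constant. One estimate (Lemma 5) shows that edge counts have nearly the exponential moment bounds they have in $G(n,p)$. This controls the degrees, the independence number and the sparsity of small sets all at once. There are no trajectories to track and no triangles to delete.

Mean-preserving reweighting comes from Johansson [J] and, in sequential form, from Martinsson and Steiner [MS]. They use it to find colourings and independent sets in a given graph, whereas we use it to construct the graph. The moment bound in Lemma 4 is a standard device [SSS]. The final blow-up step follows [KLST, CJKP, GW].

For Theorem 3 we keep the outline of [G, H1, C]: choose many additively separated cells, and put a progression-free set in each. Cells of constant side length appear in [C], and independent random translates appear in [H2]. The new point is to choose the cells *after* the map to the torus. It then suffices that each $K\in\mathcal K$ meets many cells, which follows from pairwise independence. This removes all Fourier analysis and lattice theory, and it allows $K$ to be arbitrary.

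The only result used without proof is the known lower bound $g(n,d)=\Omega(\log d)$ of [KLST], which [GW] also quotes. It is not needed for $f_\eta$ with $\eta>1/2$, and this includes all values of $\eta$ that were open before [GW].

## 2. Triangle-free graphs

Let $n$ be large, and set
$$L=\log n,\qquad p=\tfrac1{10}\sqrt{L/n},\qquad \lambda=np^2=L/100,\qquad q=n^{-0.45}.$$

### 2.1 The process

Start with the empty graph on $[n]$, and give every pair the weight $w_0(uv)=p$. By convention $w_x(uu)=0$. For $x=1,\dots,n$, step $x$ is as follows.

1. Put $a_v=w_{x-1}(xv)$ for $v>x$, and $a_v=0$ for $v\le x$. Form a set $S_x$ by including each $v$ independently with probability $a_v$. Join $x$ to every vertex of $S_x$.
2. For every pair $uv$, set
$$w_x(uv)=w_{x-1}(uv)\,\frac{\mathbf 1[\{u,v\}\not\subseteq S_x]}{1-a_ua_v}.\tag{1}$$

A pair inside $S_x$ gets weight zero and never becomes an edge, so the graph is triangle-free. The weight of a pair containing $x$ does not change from step $x$ onwards.

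After step $x$ we run two tests, and abort if either fails:

- **(A)** $\sum_z w_x(uz)\,w_x(vz)\le2\lambda$ for all $u\ne v$.
- **(B)** $\sum_{v\in S_x}w_{x-1}(uv)\le5\lambda$ for all $u>x$.

Note that (A) holds for $x=0$. Let $\mathcal G_x$ be the event that the first $x$ steps are performed and pass both tests. An expression multiplied by an indicator is taken to be zero when the indicator vanishes.

*All weights that ever occur are at most $q$*, so the process is well defined. Indeed, suppose this is true through step $x-1$ and that $\mathcal G_{x-1}$ holds. Step $z\le x$ changes the weight of $uv$ only if $z<u,v$. It then multiplies that weight by at most
$$\big(1-w_{z-1}(zu)w_{z-1}(zv)\big)^{-1}\le\exp\big(2w_{x-1}(zu)w_{x-1}(zv)\big),$$
because the weights of $zu$ and $zv$ have not changed since. So (A) at time $x-1$ gives $w_x(uv)\le pe^{4\lambda}=pn^{0.04}\le q$.

### 2.2 The tests are passed

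**Lemma 4.** $\mathbb P(\mathcal G_n)=1-o(1)$.

*Proof.* There are at most $2n^3$ inequalities to test. It suffices to show that, for each inequality at step $x$, the probability that $\mathcal G_{x-1}$ holds and the inequality fails is $o(n^{-3})$.

*Test (B).* Condition on a history in $\mathcal G_{x-1}$, and let $X=\sum_{v\in S_x}w_{x-1}(uv)$. Use $e^y\le1+2y$ on $[0,1]$, and then (A) for the pair $x,u$, to get
$$\mathbb E\,e^{X/q}\le\exp\Big(\frac2q\sum_v a_vw_{x-1}(uv)\Big)\le e^{4\lambda/q}.$$
Hence $\mathbb P(X>5\lambda)\le e^{-\lambda/q}=o(n^{-3})$.

*Test (A).* Let $h=\lceil L^2\rceil$, and let $F$ be any set of $2h$ pairs. Condition on a history in $\mathcal G_{x-1}$. Two distinct pairs both lie in $S_x$ with probability at most $q^3$. By inclusion–exclusion, the probability that no pair of $F$ lies in $S_x$ is at most
$$1-\sum_{uv\in F}a_ua_v+2h^2q^3\le(1+4h^2q^3)\prod_{uv\in F}(1-a_ua_v).$$
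Here we used $\prod(1-a_ua_v)\ge1-\sum a_ua_v\ge1/2$. By (1) and induction on $x$,
$$\mathbb E\Big[\mathbf 1_{\mathcal G_{x-1}}\prod_{f\in F}w_x(f)\Big]\le(1+4h^2q^3)^x\,p^{2h}\le2p^{2h}.\tag{2}$$

Fix $u\ne v$. For $z\ne u,v$ put $y_z=w_x(uz)w_x(vz)\le q^2$. Let $Z$ be the sum of $y_{z_1}\cdots y_{z_h}$ over all ordered $h$-tuples of distinct such vertices. By (2), $\mathbb E[\mathbf 1_{\mathcal G_{x-1}}Z]\le2\lambda^h$.

If $\sum_zy_z>2\lambda$, then summing over one index at a time gives $Z\ge(2\lambda-hq^2)^h\ge(3\lambda/2)^h$. By Markov's inequality, the failure probability is at most $2(2/3)^h=o(n^{-3})$. ∎

### 2.3 Exponential moments

Let $e(U)$ be the number of edges inside $U$. In $G(n,p)$ we would have $\mathbb E(1+t)^{e(U)}\le\exp\big(tp\binom{|U|}2\big)$. Our graph satisfies almost the same bound.

**Lemma 5.** *Let $U\subseteq[n]$ have size $m$, where $1\le m\le n^{0.55}$, and let $t\in\{-\frac12,1\}$. Then*
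$$\mathbb E\big[\mathbf 1_{\mathcal G_n}(1+t)^{e(U)}\big]\le\exp\Big(tp\binom m2+4m\Big).$$

*Proof.* Let $e_x(U)$ count the edges inside $U$ after step $x$. Let $Y_x$ be the total $w_x$-weight of the pairs inside $U\cap\{x+1,\dots,n\}$. Define
$$\Phi_x=\mathbf 1_{\mathcal G_x}(1+t)^{e_x(U)}e^{tY_x}.$$
Then $\Phi_0=\exp\big(tp\binom m2\big)$, and $\Phi_n$ is the variable in the lemma.

Condition on a history in $\mathcal G_{x-1}$, and put $R=\Phi_x/\Phi_{x-1}$. We show that
$$\mathbb ER\le e^2\quad\text{if }x\in U,\qquad\quad \mathbb ER\le1+2m/n\quad\text{if }x\notin U.\tag{3}$$
Multiplying these bounds over all $x$ proves the lemma.

Put $s=|S_x\cap U|$ and $\mu=\mathbb Es=\sum_{v\in U}a_v\le n^{0.1}$. Let
$$J=\sum_{\{u,v\}\subseteq S_x\cap U}\frac{w_{x-1}(uv)}{1-a_ua_v}.$$
By (1), $Y_x-Y_{x-1}=\mathbb EJ-J-\mu\mathbf 1[x\in U]$. Therefore
$$R=\mathbf 1_{\mathcal G_x}\,e^{t(\mathbb EJ-J)}\cdot\begin{cases}(1+t)^se^{-t\mu}&\text{if }x\in U,\\ 1&\text{if }x\notin U.\end{cases}$$
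Each term of $J$ is at most $2w_{x-1}(uv)\le2q$. Using (B) for the last bound below, we get
$$\mathbb EJ\le m^2q^3\le1,\qquad J\le qs^2,\qquad J\le5\lambda s\ \text{ on }\mathcal G_x.$$

Let $\mathcal T$ be the event $s\le n^{0.2}$. Outside $\mathcal T$ we have $R\le e^{1+5\lambda s}\,2^se^{\mu}\le(2en^{0.05})^s$. For $j>n^{0.2}$ we also have $\mathbb P(s=j)\le\mu^j/j!\le(en^{-0.1})^j$. Hence
$$\mathbb E[R\mathbf 1_{\mathcal T^c}]\le\sum_{j>n^{0.2}}(2e^2n^{-0.05})^j\le1/n.\tag{4}$$
On $\mathcal T$ we have $J\le qs^2\le1$, so $|\mathbb EJ-J|\le1$.

If $x\in U$, then $\mathbb E(1+t)^s=\prod_{v\in U}(1+ta_v)\le e^{t\mu}$. So $\mathbb E[R\mathbf 1_{\mathcal T}]\le e$, and (4) gives (3).

If $x\notin U$, use $e^y\le1+y+y^2$ for $|y|\le1$. The right side is positive for every real $y$, so $\mathbb E[R\mathbf 1_{\mathcal T}]\le1+\operatorname{Var}J$. Disjoint pairs contribute independent terms to $J$. Counting equal pairs and pairs with one common vertex gives
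$$\operatorname{Var}J\le4q^2(m^2q^2+m^3q^3)\le4m\,(n^{-1.25}+n^{-1.15})\le m/n.$$
Again (4) gives (3). ∎

### 2.4 The extremal graphs

**Proposition 6.** *For every large $n$ there is a triangle-free graph $H_n$ with more than $n/2$ and at most $n$ vertices such that*
$$\tfrac1{200}\sqrt{n\log n}\le\delta(H_n)\le\Delta(H_n)\le\alpha(H_n)\le200\sqrt{n\log n},\qquad b(H_n)\le60\log n.$$

*Proof.* By Lemma 5 and Markov's inequality, the probability that $\mathcal G_n$ holds and $(1+t)^{e(U)}>\exp\big(tp\binom m2+2mL\big)$ is at most $(e^4/n^2)^m$. The sum over all $U$ and $t$ in the lemma is at most $2\sum_{m\ge1}(e^4/n)^m=o(1)$. So by Lemma 4 there is a triangle-free graph $G$ on $[n]$ with
$$\frac p2\binom m2-2mL\ \le\ e(U)\log2\ \le\ p\binom m2+2mL\qquad\text{whenever }m=|U|\le n^{0.55}.\tag{5}$$

Let $k=\lceil16L/p\rceil+1=(160+o(1))\sqrt{nL}$. By (5), every $k$-set spans at least $\frac p4\binom k2$ edges. Neighbourhoods are independent, so $\Delta(G)\le\alpha(G)<k$.

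An induced bipartite subgraph therefore has $m<2k$ vertices. By (5), its average degree is at most $(pm+4L)/\log2\le60L$. Thus $b(G)\le60L$.

By averaging over $k$-subsets, every set of $m\ge k$ vertices spans at least $\frac p4\binom m2$ edges. Repeatedly delete vertices of current degree less than $pn/20=\sqrt{nL}/200$. If $m=\lceil n/2\rceil$ vertices were deleted, they would span fewer than $mpn/20<\frac p4\binom m2$ edges, a contradiction. Let $H_n$ be the induced subgraph that remains. ∎

Proposition 6 contains Kim's bound on $R(3,k)$. It also gives the technical result [GW, Theorem 1.3], which asks for degrees of order $\sqrt{\beta n\log n}$: take as many disjoint copies of $H_{\lfloor\beta n\rfloor}$ as fit in $n$ vertices.

### 2.5 Proof of Theorem 1

*Upper bound.* Taking disjoint copies of a graph does not change $b$. Blowing up vertices into independent sets of size at most $\ell$ preserves triangle-freeness. It multiplies $b$ by at most $\ell$, since an induced bipartite subgraph of the blow-up projects onto one of the original graph.

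Put $c=1/200$, and let $m_0\ge3$ be such that $H_m$ exists for all $m\ge m_0$. We may assume that $n$, and hence $d$, is large.

Suppose first that $d\le c\sqrt{n\log n}$. With $m=\min\{n,d^2\}$ we have $\delta(H_m)\ge d$. Take as many disjoint copies of $H_m$ as fit in $n$ vertices, and double some vertices to reach exactly $n$. The resulting graph has $b\le120\log m\le240\log d$.

Now suppose that $d>c\sqrt{n\log n}$. Take the largest $m\ge m_0$ with $c\sqrt{(\log m)/m}\ge2d/n$. If there is none, then $d=\Omega(n)$ and the balanced complete bipartite graph suffices. Otherwise $m<n$, and maximality gives $(\log m)/m=O(d^2/n^2)$. Blow up $H_m$ to $n$ vertices with nearly equal parts, whose sizes lie in $[n/(2m),\,3n/m]$. The resulting graph has
$$\delta\ge\frac n{2m}\,c\sqrt{m\log m}\ge d,\qquad b\le\frac{180\,n\log m}m=O(d^2/n).$$

*Lower bound* ([KLST, CJKP]). In a triangle-free graph of minimum degree at least $d$, choose vertices $u,v$ independently and uniformly. The set $U=N(u)\cup N(v)$ induces a bipartite graph. It contains a given edge $xy$ with probability $2\deg(x)\deg(y)/n^2$. Hence
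$$\mathbb E\,e(U)\ge\frac{d^2}{n^2}\sum_x\deg(x)\ge\frac{d^2}{2n}\,\mathbb E|U|.$$
Some $U$ therefore spans at least $d^2|U|/(2n)$ edges, and so has an induced subgraph of minimum degree at least $d^2/(2n)$.

Finally, [KLST, Theorem 1.3(iii)] gives $g(n,d)=\Omega(\log d)$ for $n^{\Omega(1)}\le d\le\sqrt n$. This extends to larger $d$ because $g(n,d)$ is nondecreasing in $d$. ∎

## 3. Progression-free hitting sets

Let $N$ and $\mathcal K$ be as in Theorem 3. Fix an odd integer $Q\ge e^{50}$, let $C$ be large in terms of $A$ and $Q$, and set
$$D=\lceil\sqrt{\log N}\rceil,\qquad M=Q^D,\qquad k=e^{C\sqrt{\log N}},\qquad E=\{-1,0,1\}^D\subseteq\mathbb Z_Q^D.$$

We first recall Behrend's construction [B]. Put $\ell=\lfloor N^{1/D}/2\rfloor$. Some sphere centred at the origin contains at least $\ell^D/(D\ell^2)$ points of $\{0,\dots,\ell-1\}^D$. Read these points as integers in base $2\ell$. A sum of two of them involves no carries and is less than $N$, and a sphere has no three collinear points. We obtain a progression-free set $B\subseteq\mathbb Z_N$ with
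$$|B|/N\ge4^{-D}D^{-1}N^{-2/D}\ge e^{-5D}\ge M^{-0.1}.\tag{6}$$

Next we give each point of $\mathbb Z_N$ one of $M$ labels.

**Lemma 7.** *There is a map $\phi:\mathbb Z_N\to\mathbb Z_Q^D$ such that*

1. *$\phi(x)+\phi(z)-2\phi(y)\in E$ whenever $x+z=2y$;*
2. *$|\phi(K)|\ge M^{0.9}$ for every $K\in\mathcal K$.*

*Proof.* For $j=1,\dots,D$ choose $\alpha_j,\beta_j\in\mathbb Z_N$ independently and uniformly. With braces denoting the fractional part, put
$$\phi_j(x)=\Big\lfloor Q\Big\{\frac{\alpha_jx+\beta_j}N\Big\}\Big\rfloor.$$
If $x+z=2y$, then without the floors $\phi_j(x)+\phi_j(z)-2\phi_j(y)$ would be a multiple of $Q$. The floors change it by less than $2$. This proves property 1.

Since $N$ is prime, the variables $\phi_j(x)$, $x\in\mathbb Z_N$, are pairwise independent. Each takes any given value with probability at least $1/Q-1/N\ge3/(4Q)$. So for a fixed nonempty set $P$ and value $i$, Chebyshev's inequality gives
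$$\mathbb P\Big(|P\cap\phi_j^{-1}(i)|<\frac{|P|}{2Q}\Big)\le\frac{12Q}{|P|}.\tag{7}$$

Fix $K\in\mathcal K$ and reveal $\phi_1,\dots,\phi_D$ in turn. We maintain a collection of disjoint *pieces* of $K$, starting with $K$ itself. Call $j$ *good* if $\phi_j$ splits every current piece $P$ into $Q$ parts, each of size at least $|P|/(2Q)$. If $j$ is good, replace each piece by its $Q$ parts. Otherwise call $j$ *bad*, and replace each piece by its largest part.

After $j$ coordinates there are at most $Q^j$ pieces, each of size at least $k/(2Q)^j$. By (7), whatever the earlier coordinates were, $j$ is bad with probability at most $6(2Q^2)^D/k$. For large $C$ this is at most $k^{-1/2}$. So the probability that at least $D/10$ coordinates are bad is at most
$$2^Dk^{-D/20}\le2^DN^{-C/20}<N^{-A}.$$

If fewer are bad, we end with at least $Q^{0.9D}=M^{0.9}$ nonempty pieces. Points in different pieces have different labels. A union bound over $\mathcal K$ gives property 2. ∎

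*Proof of Theorem 3.* Fix $\phi$ as in Lemma 7. Start with $I=\varnothing$ and no accepted labels. Call a label $w$ *blocked* if
$$w+v-2u\in E\qquad\text{or}\qquad u+v-2w\in E$$
for some accepted labels $u,v$, possibly equal. Perform the following round $T=\lfloor M^{0.4}\rfloor$ times.

> Choose $w\in\mathbb Z_Q^D$ and $t\in\mathbb Z_N$ independently and uniformly. If $w$ is not blocked, accept it and add $\phi^{-1}(w)\cap(B+t)$ to $I$.

An accepted label blocks itself, so no label is accepted twice.

*The set $I$ is progression-free.* Let $x+z=2y$ with $x,y,z\in I$. Suppose their labels are not all equal, and let $w$ be the one accepted last. If $w$ occurs once among the three, then property 1 shows that $w$ was blocked. If it occurs twice and the other label is $u$, then $u-w\in E$ or $2w-2u\in E$. Since $E=-E$, again $w$ was blocked, with $v=u$. So the three labels are equal. Then $x,y,z$ lie in a single translate of $B$, and $x=y=z$.

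*With positive probability, $I$ meets every $K\in\mathcal K$.* As $Q$ is odd, at most $2\cdot3^DT^2\le M^{0.9}/2$ labels are ever blocked. So in each round, whatever the history, $w$ is an unblocked label in $\phi(K)$ with probability at least $M^{-0.1}/2$. Given such a $w$, a fixed point of $K\cap\phi^{-1}(w)$ lies in $B+t$ with probability at least $M^{-0.1}$, by (6). Therefore
$$\mathbb P(I\cap K=\varnothing)\le\big(1-M^{-0.2}/2\big)^T\le\exp(-M^{0.2}/4)<N^{-A},$$
because $M^{0.2}\ge e^{\sqrt{\log N}}$. A union bound over $\mathcal K$ finishes the proof. ∎

*Proof of Theorem 2.* Let $C$ be the constant of Theorem 3 for $A=2$. Given a large integer $k$, put $X=\exp((\log k)^2/C^2)$ and choose a prime $N\in[X/2,X]$. Then $k\ge e^{C\sqrt{\log N}}$.

Identify $[N]$ with $\mathbb Z_N$, and apply Theorem 3 to the $k$-term progressions in $[N]$, of which there are at most $N^2$. Colour the resulting set red and its complement blue. There is no red three-term progression and no blue $k$-term progression. Hence, for all $r\ge3$,
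$$W(r,k)\ge W(3,k)>N\ge\tfrac12\,k^{(\log k)/C^2}.$$
This eventually exceeds every fixed power of $k$. ∎

## References

[B] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Natl. Acad. Sci. USA* 32 (1946), 331–332.

[BB] P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, *Random Structures Algorithms* 49 (2016), 479–502.

[C] H. Cao, An improved lower bound for the van der Waerden number $w(3,k)$, arXiv:2609.31798.

[CJKP] W. Cames van Batenburg, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Bipartite induced density in triangle-free graphs, *Electron. J. Combin.* 27 (2020), P2.34.

[EKT] L. Esperet, R. J. Kang and S. Thomassé, Separation choosability and dense bipartite induced subgraphs, *Combin. Probab. Comput.* 28 (2019).

[G] B. Green, New lower bounds for van der Waerden numbers, *Forum Math. Pi* 10 (2022), e18.

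[GW] H. Guo and L. Warnke, On the power of random greedy algorithms, *European J. Combin.* 105 (2022).

[GW2] H. Guo and L. Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, *Combinatorica* 40 (2020).

[H1] Z. Hunter, Improved lower bounds for van der Waerden numbers, *Combinatorica* 42 (2022).

[H2] Z. Hunter, A short proof that $w(3,k)\ge(1-o(1))k^2$, arXiv:2209.07651.

[HHHKP] S. Harris, Z. Hefty, P. Horn, D. King and F. Pfender, A short proof that $R(3,k)=\Theta(k^2/\log k)$, arXiv:2609.01782.

[HHKP] Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.

[J] A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

[K] J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, *Random Structures Algorithms* 7 (1995), 173–207.

[KLST] M. Kwan, S. Letzter, B. Sudakov and T. Tran, Dense induced bipartite subgraphs in triangle-free graphs, *Combinatorica* 40 (2020), 283–305.

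[MS] A. Martinsson and R. Steiner, Random independent sets in triangle-free graphs, *Forum Math. Sigma* 13 (2025).

[SSS] J. P. Schmidt, A. Siegel and A. Srinivasan, Chernoff–Hoeffding bounds for applications with limited independence, *SIAM J. Discrete Math.* 8 (1995), 223–250.
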